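\documentclass[twoside,11pt,leqno]{amsart}
\usepackage{amssymb}
\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\C}{{\mathbb C}}
\newcommand{\CP}[1]{\C P^{#1}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\begin{document}
\title{Toda structures and selfdual metrics with circle symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
I prove that a compact simply connected selfdual $4$-manifold of positive type
which admits a conformal circle action with isolated fixed points is one of
Joyce's toric examples. If instead the action fixes a sphere, and its
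exceptional orbits form at most one chain, then the metric is obtained from a
Joyce metric by adding point monopoles on the Einstein-Weyl quotient. The proof
counts Toda structures on the quotient by an equivariant index, and takes the
Wronskian of two of them. It classifies all compact simply connected selfdual
manifolds whose circle quotient is Toda in more than one way.
\end{abstract}
\maketitle

\section{Introduction}

In~\cite{LeBrun1}, LeBrun used configurations of points in hyperbolic $3$-space
to write down selfdual metrics with circle symmetry on the connected sums
$n\CP2$. An oriented conformal $4$-manifold $M$ is \emph{selfdual} if $W^-=0$,
and a compact one has \emph{positive type} if it has a compatible metric of
positive scalar curvature. Jones and Tod~\cite{JT} showed that, wherever a
conformal vector field $K$ is nonzero, a selfdual conformal structure has the
local form
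\begin{equation}\label{JT}
g=w^2g_B+\theta^2,\qquad d\theta={*Dw},\qquad \theta(K)=1.
\end{equation}
Here $(B,[g_B],D)$ is a three dimensional Einstein-Weyl space, and $w$ is a
positive \emph{monopole}, that is, a density of weight $-1$ with $d{*Dw}=0$.
Conversely every metric~\eqref{JT} is selfdual.

It is a longstanding problem to classify the selfdual metrics of positive type
on $n\CP2$ which have a circle symmetry. LeBrun~\cite{LeBrun2} solved it for
semifree actions, where only his metrics occur. Joyce~\cite{Joyce} constructed
selfdual metrics on $n\CP2$ invariant under a $2$-torus, which I call
\emph{Joyce manifolds} (including the round $S^4$). Fujiki~\cite{Fujiki} proved
Joyce's conjecture that a compact selfdual manifold with nonzero Euler
characteristic and an effective conformal $2$-torus action is one of these, and
showed that their twistor spaces are Moishezon. For circle actions which are not
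semifree, Honda obtained the classification when $n=3$~\cite{Honda2} and studied
the case $n=4$~\cite{Honda1}. For general $n$ he constructed many Moishezon
examples which share their minitwistor space with a Joyce
manifold~\cite{Honda3}. As far as I know, there has been no classification for
general $n$ beyond the semifree and toric cases.

In this paper I show that \emph{a circle action with isolated fixed points
already forces a simply connected selfdual manifold of positive type to be a
Joyce manifold}. Every other action fixes a sphere. If its exceptional orbits
form at most one chain of spheres, then I show that $B$ is the quotient of a
Joyce manifold, and that $w$ is the Joyce monopole plus a finite sum of Green's
functions. Their poles may be any distinct free orbits. These results hold for
all $n$, and they cover every circle action when $n\leq3$. For actions with
several chains the conclusion can fail. There I classify only the metrics whose
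quotient is Toda in more than one way.

The key idea is due to Calderbank~\cite{Calderbank}. He observed that the ways
of deriving a given Einstein-Weyl space from the Toda equation, its \emph{Toda
structures}, are the nonzero solutions of a closed linear system. He also showed
that the Wronskian of two solutions is a symmetry of $B$, which is then one of
Ward's spaces~\cite{Ward}. His results are local. On a compact manifold,
linearity means that Toda structures can be counted by an index theorem, and I
do this in section~\ref{count}. In section~\ref{torus} I lift the Wronskian from
$B$ to $M$. Just one kind of fixed point obstructs the lift, and in
section~\ref{nuts} I remove these points by changing the monopole. This gives
the main result, Theorem~\ref{main}. The last section contains examples.

Unless stated otherwise, $M$ is compact, connected, simply connected and
selfdual, and $K$ generates an effective conformal circle action of period
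$2\pi$. The action lifts to the twistor space $Z$, and I also write $K$ for the
induced holomorphic vector field. Let $F=K_Z^{-1/2}$. I use the following
standard facts~\cite{AHS,Hitchin2}. Holomorphic vector fields on $Z$ are
complexified conformal vector fields on $M$, and
$H^1(Z,\cO)\cong H^1(M,\C)=0$. Over any open subset of $M$, holomorphic sections
of $F^m$ correspond to solutions of the twistor equation on the $2m$th symmetric
power of the negative spin bundle. If $M$ has positive type, then $b_-(M)=0$ and
$H^2(Z,F)=H^3(Z,F)=0$. The star operator on $B$ has square $+1$.

\section{Toda structures on selfdual manifolds}\label{count}

Let $x$ be a point of $M$ with $K\neq0$. Then $K$ is transverse to the twistor
line of $x$. The local quotient $\cS$ of a neighbourhood of this line is the
minitwistor space of $B$~\cite{Hitchin3,JT}, and the line projects to a
minitwistor line $\ell$, with normal bundle $\cO(2)$. Toda structures on $B$
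correspond to nonzero real holomorphic sections of
$K_\cS^{-1/2}$~\cite{LeBrun1,Calderbank}. Let $\cT_m(M)$ denote the invariant
part of $H^0(Z,F^m)$, and put $\cT(M)=\cT_1(M)$.

\begin{prop}\label{germ}
For $m\geq1$, the space $\cT_m(M)$ is isomorphic to the space of germs along
$\ell$ of holomorphic sections of $K_\cS^{-m/2}$, compatibly with products. In
particular, $\cT(M)$ is the complexified space of Toda structures on the germ of
$B$ at any point.
\end{prop}
\begin{proof}
Contraction with $K$ identifies $K_Z$ with the pullback of $K_\cS$. Square roots
of line bundles are unique on simply connected manifolds, so the germs in
question are the $K$-invariant germs of sections of $F^m$ along the twistor
line. The twistor equation prolongs to a closed linear system: its solutions are
the parallel sections of a connection~\cite{BCEG}. Selfdual conformal structures
are real analytic, so this connection may be taken locally to be analytic. Its
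parallel sections therefore form a locally constant sheaf. Since $M$ is simply
connected, each germ extends uniquely to $M$, and the extension of an invariant
germ is invariant.
\end{proof}

To compute with $\cT(M)$, I need the fixed point data. At an isolated fixed
point there is an oriented identification of the tangent space with $\C^2$ in
which the circle has weights $(a,\eps b)$, where $a\geq b\geq1$ are coprime and
$\eps=\pm1$. The point is \emph{positive} or \emph{negative} according to the
sign of $\eps$.

\begin{defn}
A positive fixed point is a \emph{nut} if $a=b=1$, and an \emph{end} if $a>b=1$.
\end{defn}

(The word nut is often used for any isolated fixed point. Here it is reserved
for those of Gibbons-Hawking type.)

\begin{prop}\label{fixed}
If $b_-(M)=0$, then exactly one of the following holds.
\begin{enumerate}
\item The fixed set consists of one $2$-sphere and $b_2(M)$ positive points.
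\item The fixed points are isolated and exactly one of them is negative.
\end{enumerate}
In the second case there are no nuts, unless $M$ is the round $S^4$.
\end{prop}
\begin{proof}
Put $n=b_2(M)$. The odd Betti numbers of $M$ vanish, hence so do those of the
fixed set~\cite{Bredon}, and every fixed surface $\Sigma$ is a sphere. The
$G$-signature theorem~\cite{AS} gives the identity of rational functions
\begin{equation}\label{sig}
n=\sum_{\text{points}}\eps\,\frac{(1+t^a)(1+t^b)}{(1-t^a)(1-t^b)}
-\sum_\Sigma\frac{4t}{(1-t)^2}\,\Sigma\cdot\Sigma .
\end{equation}
Setting $t=0$ shows that $n=\sum\eps$. The fixed set has Euler characteristic
$n+2$, so the number of negative points plus the number of fixed spheres is one.

In the second case, let $u$ be the number of the weights $a,b$ at the negative
point which equal $1$. Let $e$ and $k$ be the numbers of ends and nuts. The
coefficient of $t$ in~\eqref{sig} gives
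\begin{equation}\label{units}
u=e+2k.
\end{equation}
If $k>0$, then $u=2$, and the terms of the negative point and the nut cancel
in~\eqref{sig}. Any other term is a nonconstant series with nonnegative
coefficients, so there are none, and $n=0$. The signature formula now forces
$W^+=0$, and $M$ is the round sphere by Kuiper's theorem.
\end{proof}

The points with finite nontrivial stabiliser lie on invariant spheres, each of
which joins two isolated fixed points~\cite{Fintushel}. In the first case of the
proposition, the ends are the endpoints of the open chains formed by these
spheres. Their number is thus twice the number of such chains.

\begin{prop}\label{index}
Suppose $M$ has positive type. If the fixed points are isolated, then
$\dim\cT(M)\geq2$. If there is a fixed sphere and there are $e$ ends, then
$\dim\cT(M)\geq4-e$.
\end{prop}
\begin{proof}
Since $H^2(Z,F)=0$, the dimension of $\cT(M)$ is at least the multiplicity of
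the trivial representation in $\sum(-1)^iH^i(Z,F)$. For a fixed component $C$ in
$Z$, split the normal bundle as $N=N_+\oplus N_-$ by the sign of the weights.
Expand the holomorphic Lefschetz formula~\cite{AS} in decreasing powers of the
character, as in~\cite{AH}. The required multiplicity is then the weight zero
part of
\begin{equation}\label{lef}
\sum_C(-1)^{\operatorname{rank}N_-}\,
\chi\bigl(C,\,F\otimes S^\bullet N_+^*\otimes S^\bullet N_-\otimes\det N_-\bigr).
\end{equation}
A component contributes nothing if $F$ has negative weight on it, or if $F$ has
weight zero and $N_-\neq0$.

A fixed point of $Z$ is an invariant complex structure on the tangent space at a
fixed point of $M$, inducing the opposite orientation. If its complex weights
are $\alpha,\beta$, then $TZ$ has weights $\alpha,\beta,\alpha+\beta$, and $F$
has weight $\alpha+\beta$. There are four cases.

Over a nut, the whole twistor line is fixed, with normal weights $1,-1$. There
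is no contribution.

Over any other positive point, only the point with weights $(a,-b,a-b)$ can
contribute. It contributes minus the number of solutions of
\[
a-b=ia+j(a-b)+(l+1)b
\]
in integers $i,j,l\geq0$. Necessarily $i=j=0$ and $b$ divides $a$. So an end
contributes $-1$, and the other points contribute $0$.

Over a negative point, the relevant weights are $(a,b,a+b)$, and the
contribution is the number of solutions of $a+b=ia+jb+l(a+b)$. The solutions
$(i,j,l)$ are $(0,0,1)$ and $(1,1,0)$, together with $(0,a+1,0)$ if $b=1$ and
$(b+1,0,0)$ if $a=1$. There are $2+u$ of them.

Over a fixed sphere there are two fixed rational curves, with normal weights
$(1,1)$ and $(-1,-1)$. The first contributes $\chi(C,F\otimes N^*)$. This bundle
has rank $2$ and degree $2\deg F-\deg N=\deg TC=2$, so the contribution is $4$.

The total is $4-e$ when there is a fixed sphere. Otherwise it is $2+u-e$, which
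is at least $2$ by~\eqref{units}.
\end{proof}

\section{Toda structures and torus actions}\label{torus}

On $\cS$, the Wronskian of two Toda structures is a vector field. On $Z$ it is a
bivector, which must be divided by $K$ to give a symmetry of $M$. The following
is a global form of de Rham's division lemma.

\begin{thm}\label{wronskian}
If $\dim\cT(M)\geq2$ and there are no nuts, then $M$ is a Joyce manifold and the
circle is a subgroup of its torus.
\end{thm}
\begin{proof}
Let $s_1,s_2\in\cT(M)$ be linearly independent, and set
\[
\varpi=s_1\,ds_2-s_2\,ds_1=s_1^2\,d(s_2/s_1)\in H^0(Z,\Omega^1\otimes F^2).
\]
This is nonzero and invariant, and $\iota_K\varpi=0$. Since $F^2=\Lambda^3TZ$,
vector fields may be identified with $F^2$-valued $2$-forms. Where $K\neq0$,
those annihilated by $\iota_K$ are the multiples of $K$. I claim that
$\varpi=\iota_KY$ for a holomorphic vector field $Y$ on $Z$.

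Local solutions exist wherever $K\neq0$. As there are no nuts, the zero set of
$K$ consists of a finite set $A$ and the curves lying over fixed surfaces. Near
a point of such a curve, choose holomorphic coordinates $(\zeta,x,y)$ which
linearise the action, so that $K$ is a constant multiple of
$x\partial_x+y\partial_y$. Trivialise $F$ by a square root of
$\partial_\zeta\wedge\partial_x\wedge\partial_y$. Invariance then means that
$s_j=a_j(\zeta)x+b_j(\zeta)y$, and so
\[
\varpi=(a_1b_2-a_2b_1)(x\,dy-y\,dx)+(xp+yq)\,d\zeta
\]
with $p,q$ holomorphic. Up to a constant, this is the contraction of $K$ with
\[
(a_1b_2-a_2b_1)\,dx\wedge dy+(p\,dx+q\,dy)\wedge d\zeta .
\]

Hence there are solutions $Y_i$ on an open cover of $Z\smallsetminus A$. On
overlaps $Y_i-Y_j=f_{ij}K$, where $f_{ij}$ extends holomorphically across the
fixed curves by Hartogs' theorem. Since $A$ has codimension three, Scheja's
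extension theorem~\cite{Scheja} gives
$H^1(Z\smallsetminus A,\cO)\cong H^1(Z,\cO)=0$. So the $Y_i$ can be corrected by
multiples of $K$ to agree. The resulting vector field extends across $A$, which
proves the claim.

Averaging over the circle, I may assume that $[K,Y]=0$. Since $\varpi\neq0$, the
field $Y$ is not a multiple of $K$. The centraliser of $K$ in the conformal
algebra of $M$ therefore has dimension at least two. Unless $M$ is the round
sphere, its identity component of conformal transformations is
compact~\cite{Obata}, and so the circle lies in a $2$-torus. On the round sphere
this is true of every circle action. Finally $\chi(M)>0$, so Fujiki's theorem
applies.
\end{proof}

Combining this with Propositions~\ref{fixed} and~\ref{index} gives the first
result announced in the introduction.

\begin{cor}\label{isolated}
A compact simply connected selfdual manifold of positive type which admits a
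conformal circle action with isolated fixed points is a Joyce manifold.
\end{cor}

\section{Selfdual manifolds with nuts}\label{nuts}

By Proposition~\ref{germ}, $\cT(M)$ depends on $B$ and not on the monopole. I
will use this freedom to remove the nuts. The first step is to describe a change
of monopole in a way which remains smooth at fixed points and exceptional
orbits. It is an instance of the twist construction (see~\cite{Swann}), and does
not require compactness.

If $\Omega$ is an invariant selfdual $2$-form with $\iota_K\Omega=-df$, then, in
the notation of~\eqref{JT},
\begin{equation}\label{maxwell}
\Omega=df\wedge\theta-w\,{*df}=d(f\theta)-{*D(fw)}.
\end{equation}
So $\Omega$ is closed if and only if $fw$ is a monopole. The first expression
shows that this is an elliptic equation for $f$ with no zeroth order term.
\emph{Hence $f$ obeys the strong maximum principle wherever $K\neq0$.}

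Now let $P$ be a principal circle bundle over $M$, with vertical generator $T$,
and let $\tilde K$ generate a lift of the circle action. Suppose that $\alpha$
is an invariant connection form whose curvature $\Omega=d\alpha$ is selfdual,
and put $f=\alpha(\tilde K)$. Then $\iota_K\Omega=-df$, and at a fixed point $f$
is the weight of the action on the fibre. If the lifted action is free and
$f>0$, then $\ker\alpha$ is transverse to $\tilde K$. The conformal structure on
$\ker\alpha$ therefore descends to the quotient $M'$ of $P$ by the lifted
action. I call $M'$, with the circle action generated by $-T$, the \emph{twist}
of $M$ by $f$.

\begin{prop}\label{twist}
The twist $M'$ is selfdual, with the same Einstein-Weyl quotient as $M$ and with
monopole $fw$, and $M$ is a twist of $M'$ by $1/f$. The two actions have the
same fixed points, with the same weights. If $M$ is simply connected and has a
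fixed point, then $M'$ is simply connected.
\end{prop}
\begin{proof}
The form $\theta'=f\theta-\alpha$ is invariant, annihilates $\tilde K$ and has
$\theta'(-T)=1$. By~\eqref{maxwell}, $d\theta'={*D(fw)}$. On $\ker\alpha$ it
equals $f\theta$, so $M'$ carries the conformal metric $(fw)^2g_B+\theta'^2$.
This is selfdual on a dense open set, hence everywhere. Exchanging the two
circles, with connection form $-\alpha/f$, recovers $M$.

Fixed points on either side correspond to points where $\tilde K$ is
proportional to $T$. There the weight on the fibre is $1$, by freeness and
positivity, so $\tilde K=K+T$ in a suitable local trivialisation. This
identifies $M$ and $M'$ equivariantly near the fixed point. Finally, $\pi_1(P)$
is generated by an orbit of $T$ and surjects onto $\pi_1(M')$, and the orbits in
$M'$ contract to a fixed point.
\end{proof}

The next step is to understand the quotient near a nut. The local model is the
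one used by Hitchin~\cite{Hitchin1} and LeBrun~\cite{LeBrun1}.

\begin{prop}\label{local}
The Einstein-Weyl quotient of a punctured neighbourhood of a nut $o$ is a
punctured neighbourhood of a point $p$ in a smooth Einstein-Weyl space. Let $r$
be the distance from $o$, and express $w$ in a gauge which is smooth at $p$.
Then $1/w$ is comparable to $r^2$, and $|d(1/w)|=O(r)$. Conversely, every point
$p$ of a real analytic Einstein-Weyl space arises from a nut in this way.
\end{prop}
\begin{proof}
The twistor line $L$ of $o$ is fixed, and $N_+\cong N_-\cong\cO(1)$. Cover $L$
by charts $(\zeta,x,y)$ in which the action has weights $(0,1,-1)$. The
invariant holomorphic functions are the functions of $(\zeta,xy)$. So these
pairs patch to give a germ of a smooth surface $\cS$ along a rational curve
$\ell$ with normal bundle $N_+\otimes N_-\cong\cO(2)$. The real structure
descends, and by~\cite{Hitchin3} the real deformations of $\ell$ form an
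Einstein-Weyl space $B$, in which $\ell$ is a point $p$.

Projecting twistor lines to $\cS$ defines a smooth invariant map $\Phi$ from a
neighbourhood of $o$ to $B$. Away from $L$ the projection is the local quotient
by $K$, so away from $o$ the map $\Phi$ induces a local isomorphism of
Einstein-Weyl spaces. The leading term of $\Phi$ at $o$ is the product
$H^0(N_+)\times H^0(N_-)\to H^0(\cO(2))$ restricted to real vectors, which is
the quadratic Hopf map. Hence the induced map is a connected covering of a small
punctured ball, and so is an isomorphism.

By~\eqref{JT}, $1/w=|K|\,|d\Phi|/\sqrt3$. Both $|K|^2$ and $|d\Phi|^2$ are
smooth and comparable to $r^2$, and the estimates follow.

For the converse, let $\cS$ be a tubular neighbourhood of the minitwistor line
$\ell$ of $p$. Let $s$ be a real section of $\cO(\ell)$ defining $\ell$, and let
$\cA$ be the square root of $\cO(\ell)$. The real structure of $\cO(\ell)$ is
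$j\otimes j$ for an antilinear lift $j$ to $\cA$, and $j^2=-1$ because $\cA$ has
degree one on $\ell$. The threefold
\[
\{(x,y)\in\cA\oplus\cA: xy=is\}
\]
is smooth, and contains $\ell$ with normal bundle $\cO(1)\oplus\cO(1)$. It has
the fixed point free real structure $(x,y)\mapsto(jy,-jx)$, so near $\ell$ it is
a twistor space~\cite{AHS}. The action $(x,y)\mapsto(\lambda x,\lambda^{-1}y)$,
for $|\lambda|=1$, is real and fixes $\ell$ pointwise. Thus $\ell$ is the
twistor line of a nut, and the construction above returns $\cS$.
\end{proof}

\begin{defn}
$M$ is obtained from $M_0$ by \emph{adding nuts} at the free orbits
$p_1,\dots,p_k$ if the complement of $k$ nuts in $M$ is a twist of the
complement of these orbits in $M_0$, with punctured neighbourhoods of the nuts
corresponding to those of the orbits.
\end{defn}

The bundles required come from the following remark. A properly embedded
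invariant oriented surface determines an equivariant complex line bundle. This
bundle has an invariant section vanishing transversally along the surface and
nowhere else, and it restricts to the normal bundle on the surface.

\begin{prop}\label{remove}
Suppose that $b_-(M)=0$ and that the action fixes a sphere $\Sigma$. Then $M$ is
obtained by adding nuts to a compact simply connected selfdual manifold $M_0$
whose circle action fixes a sphere and has no nuts.
\end{prop}
\begin{proof}
In the orbit space, join the nuts to $\Sigma$ by disjoint arcs of free orbits
which are radial near their endpoints. The preimage of each arc is a smooth
invariant sphere. For a suitable orientation, its line bundle has weight $-1$ at
the nut. The stabiliser of every other point acts trivially on the fibre: this
is clear off the sphere and on free orbits, and the weight is constant along
$\Sigma$. Tensor these bundles with each other and with the character of weight
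one, and let $P$ be the unit circle bundle. The lifted action has weight $0$ at
the nuts and weight $1$ at the other fixed points, and it is free except over
the nuts.

Since $b_-(M)=0$, every antiselfdual $2$-form is $d^-$ of a $1$-form. So, by
averaging, $P$ has an invariant connection with selfdual curvature. By the
maximum principle, $f>0$ away from the nuts. The twist of the complement of the
nuts is therefore defined. It is simply connected and has no nuts.

It remains to compactify it. At a nut the smooth function $f$ attains its
minimum $0$, so $f=O(r^2)$. By Proposition~\ref{local}, $w_0=fw$ is a bounded
solution of a smooth linear elliptic equation on a punctured $3$-ball. It
extends smoothly across the centre, where it is positive by Harnack's
inequality. A circle bundle with connection over a punctured $3$-ball is
determined by its curvature. Hence the twist agrees there with the smooth
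metric~\eqref{JT} defined by $w_0$ on the product of the whole ball with a
circle. Gluing in one circle for each nut gives $M_0$.
\end{proof}

\begin{prop}\label{add}
Suppose that $b_-(M_0)=0$ and that the action on $M_0$ fixes a sphere $\Sigma$.
Then nuts can be added at any distinct free orbits $p_1,\dots,p_k$. The result
$M$ is compact, simply connected and selfdual, and its monopole is
\begin{equation}\label{sum}
w=w_0+G_{p_1}+\dots+G_{p_k}.
\end{equation}
Here $w_0$ is the monopole of $M_0$, and $G_p$ is the unique positive monopole
with a pole of flux $\pm2\pi$ at $p$ such that $G_p/w_0$ is smooth on $M_0$ away
from the orbit $p$ and vanishes on the fixed set.
\end{prop}
\begin{proof}
Proposition~\ref{local} provides a selfdual manifold $U_j$ with a nut over
$p_j$. After reversing its action if necessary, it induces the given orientation
on the quotient. Let $v_j$ and $\theta_j$ be its monopole and connection form.
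Over a punctured ball around $p_j$, the fibre product of $M_0$ and $U_j$ is an
equivariant circle bundle over $M_0$, of degree $\pm1$ on a sphere linking the
orbit. It has the connection $(v_j/w_0)\theta_0-\theta_j$, whose curvature is
selfdual by~\eqref{maxwell}.

Join the $p_j$ to $\Sigma$ by disjoint arcs, as before. Their preimages are
discs, which are properly embedded in the complement $M_0^\circ$ of the $k$
orbits. Tensor their line bundles with the character of weight one. This gives a
circle bundle $P$ over $M_0^\circ$ on which the lifted action is free, with
weight $1$ at every fixed point. Near the orbit $p_j$ the action on $M_0$ is
free, so equivariant bundles are classified by their degree on a linking sphere.
Hence, if the discs are suitably oriented, $P$ agrees there with the fibre
product.

Extend the local connections to an invariant connection on $P$. The antiselfdual
part of its curvature vanishes near the $k$ orbits, so it is smooth on $M_0$. It
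can therefore be cancelled by adding a smooth invariant $1$-form $\beta$ on
$M_0$. The new function $f$ equals $1$ on the fixed set and tends to $+\infty$
at the orbits $p_j$. So $f\geq1$, and the twist of $M_0^\circ$ is defined. It is
simply connected because $M_0^\circ$ is.

Near $p_j$ its monopole is $v_j+c_j$, where $c_j=\beta(K)w_0$ is a smooth
monopole on the whole ball. Put $f_j=1+c_j/v_j$ on $U_j$. By
Proposition~\ref{local}, $|df_j|=O(r)$, so the closed selfdual
form~\eqref{maxwell} of $f_j$ is bounded near the nut. Being harmonic, it
extends smoothly, and so does $f_j$, with value $1$ at the nut. The twist of a
small invariant ball in $U_j$ by $f_j$ is then a smooth selfdual manifold with a
nut and with monopole $v_j+c_j$. Gluing in these balls gives $M$.

The case $k=1$ defines $G_p=w-w_0$. Near an isolated singularity, a positive
solution of the monopole equation is a multiple of a fundamental solution plus a
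smooth solution~\cite{GS}, and the multiple is determined by the flux of $*Dw$.
For any $M$ obtained by adding nuts, the flux at $p_j$ is that of the Hopf
bundle. So $(w-w_0-\sum G_{p_j})/w_0$ extends smoothly across the orbits $p_j$.
It vanishes on the fixed set, and hence everywhere, by the maximum principle.
The same argument shows that $G_p$ is unique.
\end{proof}

The classification now follows.

\begin{thm}\label{main}
Let $M$ be a compact simply connected selfdual manifold with an effective
conformal circle action. The following are equivalent.
\begin{enumerate}
\item The Einstein-Weyl quotient has two linearly independent Toda structures.
\item Either $M$ is a Joyce manifold and the circle lies in its torus, or $M$ is
obtained by adding nuts to such a manifold whose circle fixes a sphere.
\end{enumerate}
These conditions imply that $M$ has positive type and that $Z$ is Moishezon.
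They hold whenever $M$ has positive type and the action has either isolated
fixed points or at most two ends.
\end{thm}
\begin{proof}
By Proposition~\ref{germ}, the first condition says that $\dim\cT(M)\geq2$. The
last sentence is then Proposition~\ref{index}.

Assume (1), and choose an invariant compatible metric whose scalar curvature is
everywhere positive, everywhere negative, or zero. Real sections of $F$ are
antiselfdual twistor $2$-forms $\phi$, and these satisfy
$\nabla^*\nabla\phi=\frac16\mathit{scal}\,\phi$ (cf.~\cite{Gauduchon}). If
$\mathit{scal}\leq0$, there would be two independent parallel forms, and the
metric would be hyperk\"ahler. Then $K$ would be parallel by Bochner's theorem,
contradicting $b_1(M)=0$. So $M$ has positive type, and $b_-(M)=0$.

If there are no nuts, (2) is Theorem~\ref{wronskian}. Otherwise, by
Proposition~\ref{fixed}, either $M$ is the round sphere or there is a fixed
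sphere. In the latter case let $M_0$ be given by Proposition~\ref{remove}. It
has locally the same quotient as $M$, so $\cT(M_0)\cong\cT(M)$, and $M_0$ is a
Joyce manifold by Theorem~\ref{wronskian}. This proves (2).

Conversely, the quotient of a Joyce manifold by a circle in its torus is one of
Ward's spaces, and these have two independent Toda
structures~\cite[\S4]{Calderbank}. Adding nuts does not change the quotient
locally, so (2) implies (1).

It remains to show that $Z$ is Moishezon when $M$ is obtained by adding nuts to
a Joyce manifold $M_0$. The twistor space $Z_0$ is Moishezon, and the algebraic
dimension of a simply connected twistor space is the Iitaka dimension of
$F$~\cite{Poon}. So $\bigoplus_mH^0(Z_0,F^m)$ contains four algebraically
independent elements which are homogeneous for both the degree and the circle
action. Ratios of monomials in these, of equal degree and weight, give two
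algebraically independent invariant meromorphic functions. The real structure
reverses weights. So, after multiplying numerator and denominator by the
conjugate of the denominator, each function is a ratio of elements of some
$\cT_m(M_0)$. Proposition~\ref{germ} transfers these functions to $Z$, which
therefore has algebraic dimension at least two.

If the algebraic dimension were two, the general fibre of the algebraic
reduction would be an elliptic curve~\cite[Theorem~12.4]{Ueno}. As the two
functions are invariant, this curve would be birational to the closure of an
orbit of the complexified action. But a twistor line over the fixed sphere is an
orbit closure joining the two fixed curves. Their normal weights are $(1,1)$ and
$(-1,-1)$, so one is a source and the other a sink. All nearby orbits therefore
join these curves too, and have rational closures. This is a contradiction.
\end{proof}

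\section{Examples}

The Einstein-Weyl spaces in Theorem~\ref{main} are explicit. A Joyce manifold
$M_0=l\CP2$ contains a cycle of $l+2$ torus invariant spheres, and depends on
$l+2$ points on the boundary of the hyperbolic plane, up to isometry. Suppose
that the circle fixes one of the spheres. Let $m_1,\dots,m_{l+1}$ be the orders
of its generic stabilisers on the others, so that $m_1=m_{l+1}=1$, and put
$m_0=m_{l+2}=0$. Take half-plane coordinates $(\rho,\eta)$ in which the boundary
points are $\eta_1<\dots<\eta_{l+2}$ and the fixed sphere corresponds to the
interval through infinity. The dictionary between the equations of Joyce and
Ward in~\cite[\S4]{Calderbank} shows that the quotient is the Ward space with
\begin{align*}
g_B&=(V_\rho^2+V_\eta^2)(d\rho^2+d\eta^2)+d\psi^2,\\
V&=\frac12\sum_{i=1}^{l+2}(m_i-m_{i-1})
\log\frac{\eta-\eta_i+\sqrt{\rho^2+(\eta-\eta_i)^2}}{\rho}.
\end{align*}

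If $l\geq1$, the fixed point with weights $m_1=1$ and $m_2$ is a nut or an end.
So when $M$ has positive type, a fixed sphere and no ends, removing the nuts
leaves $S^4$. Then $B$ is hyperbolic space and~\eqref{sum} is LeBrun's Ansatz,
which recovers his classification in the semifree case.

When $M$ has positive type, a fixed sphere and two ends, removing the nuts
leaves a Joyce manifold with $l\geq2$ and $m_2,\dots,m_l\geq2$. For instance,
the $m_i$ may be the denominators of a Farey sequence from $0/1$ to $1/1$. With
$k\geq1$ nuts, the metrics depend on $l-1+3k$ parameters, one of which is
absorbed by the rotation $\partial/\partial\psi$. The twistor spaces of
Honda~\cite{Honda3} have quotients of the above form. Theorem~\ref{main} adds
that the nuts can be placed at arbitrary distinct free orbits, and that these
actions admit no other selfdual metrics of positive type.

If $b_2(M)\leq3$ and there is a fixed sphere, then the number of ends is even
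and at most three. So Theorem~\ref{main} covers every circle action on such a
manifold of positive type. The only family which is not due to LeBrun or Joyce
has $(m_1,m_2,m_3)=(1,2,1)$ and $k=1$. It has three parameters, in agreement
with Honda's moduli space on $3\CP2$~\cite{Honda2}.

Two chains first appear on $4\CP2$, where the index in Proposition~\ref{index}
drops to zero. Honda~\cite{Honda1} found selfdual metrics of positive type on
$4\CP2$ which have a circle symmetry but whose twistor spaces are not Moishezon.
By Theorem~\ref{main}, they have four ends, and their quotients have at most one
Toda structure up to scale. The bound of two ends in the theorem therefore
cannot be raised.

\end{document}
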